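# Algebraic Bethe Ansatz for the $osp(2|1)$ and $sl(2|1)^{(2)}$ models with non-diagonal boundary terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary algebraic Bethe Ansatz of the graded nineteen-vertex models is extended to reflection matrices that are neither diagonal nor triangular. When the two boundaries obey one relation, we construct the Bethe vectors and prove the eigenvalue equation for any number $n$ of roots. For the $osp(2|1)$, or Izergin–Korepin, model on $N$ sites, these vectors form a basis when $n\ge 2N$ and the other parameters are generic. Without the relation, every eigenvalue of this model obeys an inhomogeneous $T$–$Q$ equation with at most $2N$ roots.

## 1 Introduction

Boundary fields that do not conserve the magnetization remove the usual reference state of the algebraic Bethe Ansatz (BA). For the spin-$\frac12$ XXZ chain, Cao, Lin, Shi and Wang [1] restored it by a gauge transformation, provided the boundaries obey one relation, also found by Nepomechie [2]. Less is known for three-state models. Tarasov's construction [3] was adapted to diagonal boundaries in [4], to the graded $sl(2|1)^{(2)}$ and $osp(2|1)$ models by Kurak and Lima-Santos [5], and to upper triangular boundaries in [6].

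The first graded model is equivalent to the spin-1 XXZ chain, whose non-diagonal boundaries can be reached by fusion [7, 8]. The second is equivalent to the Izergin–Korepin model [9], where that route is closed. For this model Hao *et al.* [10] proved operator identities and conjectured an inhomogeneous $T$–$Q$ equation with at least $4N-2$ roots, which becomes conventional under a constraint. The identities were later used to compute surface energies [11]. To our knowledge, no Bethe vectors have been given for its non-triangular boundaries.

We use the braid form of the Yang–Baxter and reflection equations, in which the grading produces no signs:
$$\check R_1(z)\check R_2(zx)\check R_1(x)=\check R_2(x)\check R_1(zx)\check R_2(z),\tag{1.1}$$
$$\check R_1(z/x)K_2(z)\check R_1(zx)K_2(x)=K_2(x)\check R_1(zx)K_2(z)\check R_1(z/x).\tag{1.2}$$
Here $V=\mathbb C^3$, and $\check R_a$ acts on the factors $a,a+1$ of a tensor power of $V$. Let $K^\pm$ be two solutions of (1.2). The double-row monodromy
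$$U(z)=\check R_0(z\theta_1)\cdots\check R_{N-1}(z\theta_N)\,K^-_N(z)\,\check R_{N-1}(z/\theta_N)\cdots\check R_0(z/\theta_1)\tag{1.3}$$
is an operator-valued solution of (1.2) in the auxiliary space $0$ [12]. The commuting transfer matrices are
$$t(z)={\rm tr}_0\big(K^+(z^*)\,M\,U(z)\big),\qquad z^*=\xi/z,\tag{1.4}$$
with $\xi$ and $M$ given below. The homogeneous chain has all $\theta_j=1$.

Several of our tools have precedents. The gauge transformation follows [1] and is built on Koornwinder's twisted primitive elements [13]. The triangular basis is of the kind introduced in [14], and used for the periodic Izergin–Korepin chain in [15]. The norm argument adapts Korepin's [16], the counting of solutions follows the asymptotic method of [17], and the interpolation behind the $T$–$Q$ equation is modelled on [18]. The unwanted terms, however, are never computed: we show that commutativity of the transfer matrices forces them to vanish.

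Section 2 fixes the models and boundaries. Section 3 constructs the eigenvectors for both models (Theorem 1). Section 4 treats $osp(2|1)$ explicitly, including completeness (Theorem 2) and unconstrained boundaries (Theorem 3). Section 5 lists what remains open.

## 2 The models

Let $|+\rangle,|0\rangle,|-\rangle$ be a basis of $V$, of weights $1,0,-1$. Throughout, $q\neq0$ is not a root of unity, and $\bar z=q^2/z$. The matrix $\check R(z)$ fixes $|++\rangle$ and $|--\rangle$. On $(|+0\rangle,|0+\rangle)$ and on $(|0-\rangle,|-0\rangle)$ it is
$$\frac1{z-q^2}\begin{pmatrix}(1-q^2)z&q(z-1)\\ q(z-1)&1-q^2\end{pmatrix}.\tag{2.1}$$
On $(|+-\rangle,|00\rangle,|-+\rangle)$ it is $[(z-q^2)(z-\xi)]^{-1}$ times the symmetric matrix
$$\begin{pmatrix}(q^2-1)z[(q-1)z+\xi-q]&(1-q^2)q^{1/2}z(z-1)&(z-1)(q^2z-\xi)\\ \cdot&q(z-1)(z-\xi)+(q^2-1)(\xi-1)z&(1-q^2)\xi q^{-1/2}(z-1)\\ \cdot&\cdot&(q^2-1)[\xi-z+\xi(z-1)/q]\end{pmatrix}.\tag{2.2}$$
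For $\xi=q$ and $\xi=-q^3$ this solves (1.1) [9, 19], with $\check R(1)=1$ and $\check R(z)\check R(1/z)=1$. The amplitudes of $|\ell,+\rangle\to|+,\ell\rangle$ are
$$w_+=1,\qquad w_0(z)=\frac{q(z-1)}{z-q^2},\qquad w_-(z)=w_0(z)\,w_0(q^2z/\xi).\tag{2.3}$$
Put $\cup=q^{1/2}|+-\rangle-|00\rangle+q^{-1/2}|-+\rangle$, and let $\cap$ be its transpose. Crossing symmetry reads
$$(\cap\otimes1)(1\otimes\check R(z))=w_-(z)\,(1\otimes\cap)(\check R(z^*)\otimes1),\qquad w_-(z)w_-(z^*)=1.\tag{2.4}$$

Define
$$M={\rm diag}(q^{-1},1,q),\qquad F=|0\rangle\langle+|+q^{1/2}|-\rangle\langle0|,\qquad E=F^{T}.$$
They act on tensor products as $M\otimes M$, $F\otimes1+M\otimes F$ and $E\otimes1+M\otimes E$. These operators commute with $\check R$, and $E,F$ annihilate $\cup$ and $\cap$. Set
$$W(s,r)=(1+sr)M+(q-q^{-1})rE+(q^{-1}-1)sF.\tag{2.5}$$
We consider Laurent polynomial solutions $K^\pm(z)$ of (1.2) such that
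$$[K^\pm(z),W(s^\pm,r^\pm)]=0,\qquad s^\pm r^\pm\notin q^{\mathbb Z}.\tag{2.6}$$
Diagonal matrices are the case $s^\pm=r^\pm=0$.

### 2.1 The $sl(2|1)^{(2)}$ model

Here $\xi=q$. In the notation of [5], put $z=e^{-2u}$ and $q^{1/2}=ie^{\eta}$. Multiply $x_5,x_6,x_7$ by $e^{-u},e^{-u},e^{-2u}$, and $y_5,y_6,y_7$ by the inverse factors. Then $\mathcal{RP}/x_1$ is our $\check R$, conjugated by ${\rm diag}(1,(-1)^je^{-i\pi/4},1)$ on the $j$-th factor.

### 2.2 The $osp(2|1)$ model

Here $\xi=-q^3$, and the same dictionary applies without rescaling the weights. The supertrace of [5] becomes (1.4) up to a sign. Two non-diagonal families of solutions of (1.2) are known [20, 21]. The one that respects the grading, called type II and studied in [10, 11], is
$$K(z)=\begin{pmatrix}\beta+(q^{-1/2}-q^{1/2})z&0&(z-z^{-1})/\tau\\0&\kappa(z)&0\\ \tau(z-z^{-1})&0&\beta+(q^{-1/2}-q^{1/2})/z\end{pmatrix},\qquad \kappa(z)=\beta+\frac z{q^{1/2}}-\frac{q^{1/2}}z.\tag{2.7}$$
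Write $\tau=s^2/(1+q)$. The vectors $(1,\pm s,q^{1/2}\tau)$ and $(1,0,-q^{-1/2}\tau)$ are eigenvectors of $W(s,-1/s)$. They are also eigenvectors of $K(z)$, with eigenvalues $\kappa(z),\kappa(z),\kappa(1/z)$. Hence (2.6) holds with $sr=-1$.

## 3 Algebraic Bethe Ansatz

We fix an integer $n\ge0$ and impose the constraint
$$s^+=q^{N-n}s^-.\tag{3.1}$$

A *line* is a copy of $V$ with a parameter. Neighbouring lines $\zeta,\zeta'$ are exchanged by $\check R(\zeta/\zeta')$. The *pair* $z$ consists of the two lines $(z^*,z)$.

For a solution $Y$ of (1.2), let $\widehat Y(z)=\cap(1\otimes Y(z))$, a linear form on the pair $z$. By (2.4),
$$(\widehat Y(z)\otimes\widehat Y(x))\check R_2(\xi/zx)=w_-(zx)^{-1}\cap_{14}\cap_{23}Y_4(z)\check R_3(zx)Y_4(x),$$
and $\cap_{14}\cap_{23}\check R_1=\cap_{14}\cap_{23}\check R_3$. So (1.2) becomes
$$\widehat Y(z)\otimes\widehat Y(x)=(\widehat Y(x)\otimes\widehat Y(z))\,\mathsf S(z,x),\qquad \mathsf S=\check R_2(\xi/zx)\check R_3(z/x)\check R_1(x/z)\check R_2(zx/\xi),\tag{3.2}$$
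where $\mathsf S$ exchanges the two pairs.

Write $\mathcal U(z;p)=\widehat U(z)p$ for $p\in V\otimes V$, and put $\chi=\widehat{K^-}$ and $\Omega(z)=(1\otimes K^+(z^*))\cup$. Then $t(z)=\mathcal U(z;\Omega(z))$. Since $\check R$ is symmetric, $(K^+)^T$ also solves (1.2), and transposing (3.2) gives
$$\mathsf S(z,x)\,\Omega(z)\otimes\Omega(x)=\Omega(x)\otimes\Omega(z).\tag{3.3}$$

### 3.1 The reference state

On any number of lines define
$$g(s)=\sum_{j\ge0}(sM^{-1}F)^j\prod_{i=1}^j\frac{1-q^{-1}}{1-q^{-i}}.$$
It commutes with every $\check R_a$. For $v'$ of weight $d$, the $q$-binomial theorem gives
$$g(s)(v\otimes v')=g(sq^d)v\otimes g(s)v',\qquad g(sq)^{-1}g(s)=1+(1-q)sM^{-1}F.\tag{3.4}$$
Let $y=sr\notin q^{\mathbb Z}$. On one line $g^{-1}Wg=M+yM^{-1}+(q-q^{-1})rE$. Hence $W$ has eigenvalues $q^{-\ell}+yq^\ell$, with eigenvectors $e_\ell(s,r)$ given by
$$e_+=g|+\rangle,\qquad e_0=g\Big(|0\rangle+\tfrac{(1+q)r}{1-qy}|+\rangle\Big),\qquad e_-=g\Big(|-\rangle+\tfrac{(1+q)q^{1/2}r}{q-y}\big(|0\rangle+\tfrac r{1-y}|+\rangle\big)\Big).\tag{3.5}$$

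For $\ell=(\ell_1,\dots,\ell_L)$ put $d_a=\ell_{a+1}+\dots+\ell_L$, and define the *path*
$$e_\ell=\bigotimes_a e_{\ell_a}(sq^{d_a},rq^{d_a}).$$
Its weight is $d=d_0$, its *right end* is $(s,r)$, and its *left end* is $(sq^d,rq^d)$. The coproduct gives $We_\ell=(q^{-d}+yq^d)e_\ell$. The span of the paths of weight $d$ is therefore an eigenspace of $W$, preserved by every $\check R_a$.

Call $m\ne\ell$ *higher* than $\ell$ if $d_a(m)\ge d_a(\ell)$ for all $a$. Apply $g^{-1}$ to a product of paths $v\otimes v'$. If a component of $g^{-1}v'$ exceeds the weight of $v'$ by $j$, then by (3.4) the weight on the left is lowered by at most $j$. By induction, $g^{-1}e_\ell=|\ell\rangle+\text{higher terms}$.

Let $\pi$ take the weight $d$ part of $g^{-1}$. It identifies the span of the paths of weight $d$ with the ordinary weight space, and it commutes with the $\check R_a$. Moreover, $\pi(v\otimes v')=\pi v\otimes\pi v'$ up to terms whose right block has larger weight.

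Call lines $\zeta_1,\dots,\zeta_L$ *regular* if no ratio $\zeta_a/\zeta_b$ with $a\neq b$ lies in $\{1,q^2,\xi,q^2/\xi\}$. Consider the commuting operators
$$A(\theta)={}_1\langle+|\check R_1(\zeta_1/\theta)\cdots\check R_L(\zeta_L/\theta)|+\rangle_{L+1}.$$
They are triangular, with diagonal entries $\prod_aw_{\ell_a}(\zeta_a/\theta)$. By (2.3), for regular lines these are distinct functions of $\theta$. So there is a unique eigenvector $|\ell\rangle+\text{higher terms}$. We denote its preimage under $\pi$ by $[\ell]$. This basis has two properties.

First, by (1.1), an exchange intertwines the operators $A$ and so sends eigenvectors to eigenvectors. By triangularity the factor can be read from the two lines involved, using (2.1) and (2.2):

**(P1)** Exchanging the lines $a,a+1$ exchanges their labels and multiplies by $\sigma_{\ell_a\ell_{a+1}}(\zeta_a/\zeta_{a+1})$, where
$$\sigma_{++}=1,\quad\sigma_{0+}=w_0,\quad\sigma_{-+}=w_-,\quad\sigma_{jl}(z)=\sigma_{-l,-j}(z)=\sigma_{lj}(1/z)^{-1},$$
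$$\sigma_{00}(z)=\frac{1+qz}{z+q}\quad(\xi=-q^3),\qquad\sigma_{00}(z)=\frac{(q^2z-1)(z-q)}{(z-q^2)(qz-1)}\quad(\xi=q).$$

**(P2)** The product $[\ell']\otimes[\ell'']$ equals $[\ell',\ell'']$ plus a combination of other $[m',m'']$, with $m'\le\ell'$ and $m''\ge\ell''$ entry by entry.

To see (P2), note that $A$ is block triangular with diagonal blocks $A\otimes A$, which gives the leading term. Next move any line of the right block to the far right by (P1). The product then lies in the span of the paths whose last label is at least that of this line. This is also the span of the $[m]$ with the same property, which gives the inequality for that line. For the left block, move the line to the far left.

Our reference state is
$$\Psi_0=g(s^-)|+\dots+\rangle.$$
Auxiliary paths will have the right end $(s_0,r_0)=q^n(s^+,r^+)$. By (3.1), $s_0=q^Ns^-$. By (2.6), $\Omega(z)$ is a combination of paths of weight zero with right end $(s^+,r^+)$. Likewise $\chi(z)g(s^-)$ annihilates all vectors of positive weight. Define
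$$p_1=(-,+),\quad p_2=(0,0),\quad p_3=(+,-),\qquad\Omega(z)=\sum_k\Omega_k(z)[p_k],\qquad\chi_k(z)=\chi(z)[p_k],$$
where the right end is $(s^-,r^-)$ in the last formula. We assume $\Omega_1\Omega_3\not\equiv0$.

By (2.4), $\mathcal U(z;p)\Psi_0$ is $\prod_jw_-(z\theta_j)$ times the result of moving both lines of $p\otimes\Psi_0$ through the chain and applying $\chi(z)$. If $p$ has weight $d$, then (3.4) gives
$$p\otimes\Psi_0=g(s^-)\big((\pi p+\text{larger weights})\otimes|+\dots+\rangle\big).$$
The exchanges commute with $g$, and the sites cannot gain weight. So the pair arrives with weight at least $d$. For $d>0$ the result vanishes. For $d=0$ every site stays in the state $+$ and contributes $A(\theta_j)$. Thus
$$\mathcal U(z;p)\Psi_0=0\quad(d>0),\qquad\mathcal U(z;[p_k])\Psi_0=\mathcal X_k(z)\Psi_0,\tag{3.6}$$
$$\mathcal X_k(z)=\chi_k(z)\prod_{j=1}^Nw_{\ell}(z/\theta_j)\,w_\ell(z\theta_j),\qquad\ell=+,0,-\ \text{ for }\ k=1,2,3.$$

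### 3.2 The one- and two-particle states

A *word* is a combination of paths of equal weight on a sequence of pairs. It is evaluated by
$${\rm ev}(p\otimes p'\otimes\cdots)=\mathcal U(z;p)\,\mathcal U(z';p')\cdots\Psi_0.$$
By (3.2) and (3.6), three *moves* leave the value unchanged:

- exchanging neighbouring pairs by $\mathsf S$;
- replacing $v\otimes p$ by $0$ when the pair $p$ has positive weight;
- replacing $v\otimes[p_k]$ by $\mathcal X_kv$.

The pair labels of negative weight are $B=(-,0)$, $B'=(0,-)$ and $D=(-,-)$. We define
$$\Psi_m(u_1,\dots,u_m)={\rm ev}[B,\dots,B].$$
In particular, $\Psi_1(u)=\mathcal U(u;e_-\otimes e_0)\Psi_0$.

Moving a pair $z$ labelled $p_k$ to the right of a pair $u$ labelled $B$ produces four factors $\sigma$. With $Q_u(z)=z+\bar z-u-\bar u$, their products are
$$a_1(z,u)=\frac{Q_u(q^2z)}{Q_u(z)},\qquad a_3(z,u)=a_1(z^*,u),\qquad a_2(z,u)=\begin{cases}\dfrac{Q_u(z/q^2)Q_u(z^*/q^2)}{Q_u(z)Q_u(z^*)},&\xi=-q^3,\\[2mm] a_1a_3,&\xi=q.\end{cases}\tag{3.7}$$
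Exchanging two pairs $u,v$ labelled $B$ gives $\sigma_{00}(u/v)$. Exchanging two pairs of weight zero gives $1$, by the symmetries of $\sigma$.

Now take two lines with ratio $x$. By (P1), $\check R(x)\pi[0,0]$ has no component $|+-\rangle$, and $\check R(x)\pi[0,-]$ has no component $|0-\rangle$. With (3.4) and (3.5), this gives
$$[0,0]=e_{00}+h(x,y)\,e_{-+},\qquad[0,-]=e_{0-}+q^{1/2}h\Big(\frac{\xi x}{q^2},\frac y{q^2}\Big)e_{-0},\qquad h(x,y)=\frac{(q^2-1)(qx-\xi y)}{q^{1/2}(q^2x-\xi)(1-qy)}.\tag{3.8}$$
For two pairs $u,v$, let $y$ be the value of $sr$ between them. Then
$$[B]\otimes[B]=[B,B]-G_1[D,p_1]-G_2[D,p_2],$$
$$G_1(u,v)=w_0(v^2)\,h(u/v,y),\qquad G_2(u,v)=q^{1/2}h(uv/q^2,y).\tag{3.9}$$
Here $G_2$ is (3.8) for the adjacent lines $u,v^*$. For $G_1$, first exchange $v^*$ with $v$, which produces $w_0(v^2)$, and then apply (3.8) to the lines $u,v$.

### 3.3 The $n$-particle state

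By (P2), the only corrections to $[B]\otimes[B,\dots,B]$ lower the first pair to $D$ and raise one other pair to $p_1$ or $p_2$. Move that pair to the second place, use (3.9), and then move it to the right end. This gives a recursion of Tarasov's form:
$$\begin{aligned}\Psi_m={}&\mathcal B_1(u_1)\Psi_{m-1}(u_2,\dots,u_m)\\&+\mathcal B_2(u_1)\sum_{j=2}^m\prod_{l=2}^{j-1}\sigma_{00}(u_l/u_j)\sum_{k=1}^2G_k(u_1,u_j)\mathcal X_k(u_j)\prod_{l\ne1,j}a_k(u_j,u_l)\,\Psi_{m-2}(\hat u_1,\hat u_j).\end{aligned}\tag{3.10}$$
Hats mark omitted variables. In (3.10), $(s,r)=q^{n+1-m}(s^+,r^+)$, $y=sr$, and
$$\mathcal B_1(u)=\mathcal U\big(u;e_-(s,r)\otimes e_0(s,r)\big),\qquad\mathcal B_2(u)=\mathcal U\big(u;e_-(s,r)\otimes e_-(qs,qr)\big).$$

To find the action of $t(z)$, treat the pair parameters and the symbols $\mathcal X_k(\cdot)$ as independent variables. The *normal form* of a basis word is zero if some pair has positive weight. Otherwise, move the pairs of weight zero to the right end, replace them by their $\mathcal X_k$, and put the other pairs in a fixed order, with the $u_i$ last.

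This is well defined, because exchanges act by scalars and the scalar for two pairs of weight zero is $1$. By (P1) and (P2), all three moves preserve the normal form.

For a word $v$ of weight $-n$, let $T(z)v$ be the normal form of $\Omega(z)\otimes v$. A move on $v$ is also a move on $\Omega(z)\otimes v$. Hence (3.3) gives
$${\rm ev}\,T(z)v=t(z)\,{\rm ev}\,v,\qquad T(x)T(z)=T(z)T(x).$$

Let $b=[B,\dots,B]$ on the pairs $\mathbf u=(u_1,\dots,u_n)$. Subscripts on $b$ and $\mathbf u$ mark omitted pairs. By (P2),
$$T(z)b=\Lambda(z|\mathbf u)\,b+\sum_i\big(f_i(z)[B_z,b_i]+f_i'(z)[B'_z,b_i]\big)+\sum_{i<j}f_{ij}(z)[D_z,b_{ij}],$$
$$\Lambda(z|\mathbf u)=\sum_{k=1}^3\Omega_k(z)\mathcal X_k(z)\prod_{i=1}^na_k(z,u_i).\tag{3.11}$$
The coefficients $f_i,f_i'$ are linear forms in $\mathcal X_1(u_i),\mathcal X_2(u_i)$, and $f_{ij}$ is bilinear. We show that they vanish when all the forms
$$\mathcal E_i=\sum_{k=1}^2\Omega_k(u_i)\mathcal X_k(u_i)\operatorname*{res}_{z=u_i}a_k(z,u_i)\prod_{j\ne i}a_k(u_i,u_j)\tag{3.12}$$
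vanish.

*The one-particle terms.* Compare the coefficients of $[B_z,b_i]$ and $[B_z',b_i]$ in $T(x)T(z)b=T(z)T(x)b$:
$$f_i(z)\big(\Lambda(x|z,\mathbf u_i)-\Lambda(x|\mathbf u)\big)=f_i(x)\,l+f'_i(x)\,l',\tag{3.13}$$
$$f'_i(z)\big(\Lambda(x|z^*,\mathbf u_i)-\Lambda(x|\mathbf u)\big)=f_i(x)\,\tilde l+f'_i(x)\,\tilde l'.\tag{3.14}$$
The forms $l,\tilde l$ come from $T(z)[B_x,b_i]$ and involve only $\mathcal X_1(x),\mathcal X_2(x)$. The forms $l',\tilde l'$ come from $T(z)[B'_x,b_i]$ and involve only $\mathcal X_2(x),\mathcal X_3(x)$. None depends on $u_i$. Up to a non-zero factor, $l$ is $f_i(z)$ with $u_i$ replaced by $x$.

Suppose $f_i\not\equiv0$. Then the bracket in (3.13) lies in the span of $l,l'$. So does its residue at $u_i=x$, which is $\mathcal E_i$ with $u_i$ replaced by $x$. The bracket contains $\mathcal X_3(x)$, so $l'$ does too. The residue is non-zero and does not contain $\mathcal X_3(x)$, so it is proportional to $l$.

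In all cases, therefore, $f_i$ is a multiple of $\mathcal E_i$. The coefficient of $\mathcal X_1(x)$ in (3.14) shows that $f_i'(z)$ is a multiple of $f_i(x)$, hence also of $\mathcal E_i$.

*The two-particle terms.* Impose all $\mathcal E_i=0$, and compare the coefficients of $\mathcal X_k(x)[D_z,b_{ij}]$:
$$f_{ij}(z)\big(\tilde a_k-a_k(x,u_i)a_k(x,u_j)\big)=f_{ij}(x)\,c_k,\qquad k=1,3.$$
Here $\tilde a_k$, the factor for moving $p_k$ past $D_z$, and $c_k$ are independent of $u_i$ and $u_j$. If $f_{ij}\not\equiv0$, the ratio of the two brackets is independent of $u_i$. This is impossible, since the first has a pole at $u_i=x$ and the second does not. Hence $f_{ij}=0$.

Call $\mathbf u$ *admissible* if the lines $u_i^*,u_i$ are regular, $u_i\theta_j^{\pm1}\notin\{q^2,\xi\}$, and $\Omega_1(u_i)\chi_1(u_i)\ne0$. At such a point all the coefficients above are regular for generic $z$. The coefficient of $\mathcal X_1(u_i)$ in $\mathcal E_i$ is non-zero, so we may eliminate $\mathcal X_1(u_i)$ in favour of $\mathcal E_i$. We obtain
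$$t(z)\Psi_n=\Lambda(z|\mathbf u)\Psi_n+\sum_i\mathcal E_i\,\Xi_i(z),\tag{3.15}$$
with vectors $\Xi_i$ regular near $\mathbf u$. This proves our first result.

**Theorem 1.** *For either model, assume (2.6), (3.1) and $\Omega_1\Omega_3\not\equiv0$. If $\mathbf u$ is admissible and solves the BA equations $\mathcal E_1=\dots=\mathcal E_n=0$, then the vector (3.10) satisfies $t(z)\Psi_n=\Lambda(z|\mathbf u)\Psi_n$.*

For $s^\pm=r^\pm=0$ the constraint holds for every $n$, and we recover the diagonal construction of [5].

## 4 Explicit solutions

We now take the $osp(2|1)$ model with the matrices (2.7), of parameters $\beta^\pm,\tau^\pm$. With a suitable sign of $s^+$, the constraint becomes
$$\tau^+=q^{2N-2n}\tau^-,\tag{4.1}$$
and $\beta^\pm$ remain free. We use the notation
$$\langle z\rangle=z-\frac1z,\qquad\{z\}=z+\frac1z,\qquad\varphi(z)=\prod_j(\{z\}-\{\theta_j\}),\qquad\nu(z)=\frac{\langle z/q^3\rangle\{z/q^{1/2}\}}{\langle z/q\rangle\{z/q^{3/2}\}}.$$

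### 4.1 Eigenvalues and BA equations

The matrix $K(z)$ is $\kappa(z)$ plus $\kappa(1/z)-\kappa(z)$ times the projector on $e_0$. At $y=-1$ we have $\cap e_{00}=-1/q$, and $\cup$ has component $-q$ along $e_{00}$. By (P1), $\pi[p_3]$ is proportional to $\check R(z/z^*)|-+\rangle$. Together with (3.8), this gives
$$[p_2]=e_{00}+\frac{(1-q)(z^2+q)}{q^{1/2}(z^2-q^2)}e_{-+},\qquad[p_3]=e_{+-}+\frac{(1-q)(z^2+q^5)}{q^{1/2}(z^2-q^4)}e_{00}+({\cdots})e_{-+},$$
$$\cap[p_k]=\Big(q^{-1/2},\,-\frac{\langle z\rangle}{q\langle z/q\rangle},\,q^{-1/2}\nu(z^*)\Big)_k,\qquad\cup=q^{1/2}\nu(z)[p_1]-\frac{q\langle z^*\rangle}{\langle z/q^2\rangle}[p_2]+q^{1/2}[p_3].$$
Substitution shows that $\chi_k$ and $\Omega_k$ are these components of $\cap$ and $\cup$, multiplied by $\kappa^-(z_k)$ and $\kappa^+(z_k)$ respectively, where $(z_1,z_2,z_3)=(z,\bar z,z^*)$.

Put $Q=\prod_iQ_{u_i}$. The eigenvalue of $\varphi(z/q^2)\varphi(z^*)t(z)$ is then
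$$\lambda_Q(z)=d_1(z)\frac{Q(q^2z)}{Q(z)}+d_2(z)\frac{Q(z/q^2)Q(z^*/q^2)}{Q(z)Q(z^*)}+d_1(z^*)\frac{Q(q^2z^*)}{Q(z^*)},\tag{4.2}$$
$$d_1=\kappa^-(z)\kappa^+(z)\,\nu(z)\,\varphi(z/q^2)\varphi(z^*),\qquad d_2=\kappa^-(\bar z)\kappa^+(\bar z)\frac{\langle z\rangle\langle z^*\rangle}{\langle z/q\rangle\langle z/q^2\rangle}\varphi(z)\varphi(z^*).$$
This has the form conjectured in [10]. With $u_i=qv_i$, the BA equations are
$$\prod_\alpha\frac{1-\alpha v_i}{v_i-\alpha}\prod_{j=1}^NP(v_i/\theta_j)P(v_i\theta_j)=\prod_{j\ne i}S(v_i/v_j)S(v_iv_j),\tag{4.3}$$
$$P(x)=\frac{x-q}{qx-1},\qquad S(x)=\frac{(x-q^2)(qx+1)}{(q^2x-1)(x+q)}.$$
Here $\alpha$ runs over the four roots $\alpha_\pm,-q/\alpha_\pm$ of $\alpha^2-q^{1/2}\beta^\pm\alpha-q$.

### 4.2 Completeness

Call an admissible solution *non-degenerate* if $J=\det(\partial\mathcal E_i/\partial u_j)\ne0$. We first show that its Bethe vector is non-zero, and then count such solutions.

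*A dual vector.* Let $C=(0,+)$, and let $c=[C,\dots,C]$ on pairs $x_1,\dots,x_n$, with right end $(s^+,r^+)$. By the normal form, words of positive weight have value zero, and words of weight zero give multiples of $\Psi_0$. Thus
$${\rm ev}(c\otimes b)=Z(\mathbf x|\mathbf u)\Psi_0.$$
The left side is an operator applied to $\Psi_n$, so it suffices to prove $Z(\mathbf u|\mathbf u)\neq0$.

The same observation shows that the second and third moves may be made at the left end of a word of weight zero, with "positive" replaced by "negative". Now reverse the order of the lines, change the signs of the labels, and replace $\zeta$ by $\zeta^*$. This preserves (P1), (P2) and each $p_k$, and it exchanges $B$ with $C$. So the proof of Theorem 1 applies to $c\otimes\Omega(z)$. When $\mathbf x$ is an admissible solution, it gives
$${\rm ev}(c\otimes\Omega(z)\otimes b)=\Lambda(z|\mathbf x)\,Z(\mathbf x|\mathbf u)\Psi_0.\tag{4.4}$$

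*The poles of $Z$.* By (P2), $Z$ is a sum over assignments of $p_1$ or $p_2$ to the $2n$ pairs. Each term is a product of $\mathcal X$'s times a coordinate of $c\otimes b$.

At $\mathbf x=\mathbf u$ the lines coincide in couples $(x_i,u_i)$ and $(x_i^*,u_i^*)$. Make each couple adjacent by (P1), without exchanging its two members. If in every couple the left label is at least the right one, the coordinate is regular at $\mathbf x=\mathbf u$, because no lower sequence has the same eigenvalue of $A$. Any other couple is brought to this form by (P1). This costs a factor $\sigma_{+0}$ or $\sigma_{0-}$, which has a simple pole, while $\check R(1)=1$. There is one such couple if the pairs $x_i,u_i$ have different labels, and none otherwise.

The coordinates therefore have at most simple poles on $x_i=u_i$. Since $Z$ itself is regular,
$$Z(\mathbf u|\mathbf u)=\partial_{x_1}\cdots\partial_{x_n}\Big[Z\prod_i(x_i-u_i)\Big]_{\mathbf x=\mathbf u},$$
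which is affine in each $Y_i=\mathcal X_2'(u_i)$. The coefficient of $Y_1\cdots Y_n$ comes from labelling every $x_i$ by $p_2$ and every $u_i$ by $p_1$. Exchanging the couples gives the labels $C,\dots,C,B,\dots,B$, whose coordinate is $1$ by (P2). So this coefficient is non-zero.

*Comparison with $J$.* At a solution, both terms of $\mathcal E_i$ are non-zero. Hence $J$ is also affine in each $Y_i$, with a non-zero coefficient of $Y_1\cdots Y_n$.

Keep $\mathbf u$ and the values $\mathcal X_k(u_i)$ fixed, and vary $Y\in\mathbb C^n$. We have $\mathcal X_1=\chi_1$ and $\mathcal X_2=\chi_2\varphi(z)/\varphi(z/q^2)$. By admissibility, the numbers $\{u_i\},\{u_i/q^2\}$ are distinct and different from $\pm2$. Hermite interpolation for $\varphi$ thus realizes every $Y$ on a longer chain, with $\tau^-$ adjusted to (4.1). We may also prescribe one generic inhomogeneity $\theta$.

Suppose $J(Y)=0$, and choose a non-zero derivative $\partial$ in $\mathbf u$ with all $\partial\mathcal E_i=0$. By (3.15), $(t-\Lambda)\partial\Psi_n=(\partial\Lambda)\Psi_n$. Then (4.4) gives $Z(\mathbf u|\mathbf u)\,\partial\Lambda(z)=0$. At the prescribed inhomogeneity,
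$$\Lambda(\theta)=\Omega_1(\theta)\chi_1(\theta)\,Q(q^2\theta)/Q(\theta),\tag{4.5}$$
and $\partial\Lambda(\theta)\ne0$ for generic $\theta$. Hence $Z(\mathbf u|\mathbf u)$ vanishes wherever $J$ does.

Being affine in each variable, $J$ is square-free, so it divides $Z(\mathbf u|\mathbf u)$. Comparing degrees, $Z(\mathbf u|\mathbf u)$ is a non-zero multiple of $J$, as required.

*Solutions for $N=0$.* Let $n\ge1$. Start at the string $v_i=\alpha_-q^{2i-2}$ with $\alpha_+=1/v_n$, and put
$$\delta_0=v_1-\alpha_-,\qquad\delta_i=v_{i+1}-q^2v_i\quad(0<i<n),\qquad\delta_n=1-\alpha_+v_n.$$
For generic $\alpha_-$, equations (4.3) near this point read $\delta_i=c_i\delta_{i-1}$, with $c_i$ regular and non-zero. Their Jacobian in $v$ at the string is non-zero precisely when
$$c_1\cdots c_n+\alpha_+\sum_{i=0}^{n-1}q^{2(n-1-i)}c_1\cdots c_i\ne0.$$
This holds for generic $\alpha_-$. Indeed, at $v_n^2=-1/q$ the factor $1+qv_n/\alpha_+$ gives $c_n$ a pole, while the other $c_i$ stay finite and non-zero.

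Now perturb $\alpha_+$. The implicit function theorem gives a non-degenerate solution. Its $\delta_i$ cannot all vanish, so none does, and the solution is admissible.

*Adding a site.* Let $n\ge2N\geq2$ and $d=n-N\ge1$. Send $\theta_N\to\infty$, with $m\in\{0,1,2\}$ roots of the form $v_a=\theta_Nx_a$. The system (4.3) is analytic in $1/\theta_N$ and decouples in the limit. The finite roots satisfy (4.3) for $(N-1,n-m)$, and
$$P(x_a)=q^{m-2-2d}\prod_{a'\ne a}S(x_a/x_{a'}).$$
For $m=1$ this has one simple solution. For $m=2$, put $\mu=q^{-2d}$, $\epsilon_1=x_1+x_2$ and $\epsilon_2=x_1x_2$. When $x_1\ne\pm x_2$, clearing denominators gives
$$(1-\mu^2q^2)\epsilon_2=q(1-\mu^2)\epsilon_1-q^2+\mu^2,$$
$$(q-1)(q^2+1)(1+\mu q)\epsilon_2=q\epsilon_1\big[(q+1)(q-\mu)-q(1-\mu)\epsilon_1\big].$$
Besides the singular point $(q+q^{-1},1)$, these have the simple solution
$$\epsilon_1=\frac{(1-q)(q^2-\mu^2)}{q(1-\mu)(1-\mu q)},\qquad\epsilon_2=-\frac{(q-\mu)^2(q+\mu)}{(1-\mu q)^2(1+\mu q)}.$$

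As $q\to1$, the root for $m=1$ tends to $(d+1)/d$. The roots for $m=2$ tend to the zeros of $x^2+\rho x/d-\rho^2$, with $\rho=(2d+1)/(2d-1)$. None of the $x_a$, nor $x_1/x_2$, tends to $0$, $\infty$ or $\pm1$. For generic $q$ they therefore avoid any given finite set of values $\pm q^k$. Thus they are admissible, and (4.5) applies at $\theta_N$.

By induction and the implicit function theorem, we obtain $3^N$ non-degenerate solutions. Their eigenvalues are distinct. Indeed, $Q(q^2\theta_N)/Q(\theta_N)$ tends to $q^{2n}$, $q^{2n-2-2d}$ and $q^{2n-2-4d}$ for $m=0,1,2$. For $j<N$, the ratios at $\theta_j$ tend to those of the shorter chain.

These conditions are algebraic and hold on a non-empty open set of parameters, so they hold generically. We have proved:

**Theorem 2.** *Take the boundaries (2.7) with (4.1). Every non-degenerate admissible solution of (4.3) gives a non-zero eigenvector $\Psi_n$. If $n\ge2N$ and $q,\beta^\pm,\theta_j$ are generic, there are $3^N$ such vectors with distinct eigenvalues, and they form a basis of $V^{\otimes N}$.*

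### 4.3 Unconstrained boundaries

We now drop (4.1). Let $\lambda(z)$ be any eigenvalue of $\varphi(z/q^2)\varphi(z^*)t(z)$. In our normalization, the identities proved in Section 3 of [10] state that $\lambda$ is a Laurent polynomial of degree at most $2N+2$, with
$$\lambda(z^*)=\lambda(z),\qquad\lambda(\pm1)=d_1(\pm1),\qquad\lambda(\theta)\lambda(1/\theta)=d_1(\theta)d_1(1/\theta),$$
$$d_1(-q\theta)\lambda(\theta)\lambda(q^2\theta)=d_1(\theta)d_2(q^2\theta)\lambda(q^2/\theta),\tag{4.6}$$
for $\theta=\theta_1,\dots,\theta_N$. Its coefficient of $z^{2N+2}$ is $(-1)^Nq^{-3N-3}\big(1+\{q\tau^-/\tau^+\}\big)$.

Take generic parameters first. On polynomials $Q$ in $z+\bar z$, impose for each $\theta=\theta_j$ the two linear conditions
$$\lambda(\theta)Q(\theta)=d_1(\theta)Q(q^2\theta),$$
$$\lambda(q^2/\theta)Q(-q\theta)=\frac{d_2(q^2/\theta)\lambda(\theta)}{d_1(\theta)}Q(-\theta/q)+d_1(-q\theta)Q(-q^3\theta).\tag{4.7}$$
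For a generic solution $Q$ of large degree, they say that $\lambda_Q=\lambda$ at $\theta$ and at $q^2/\theta$. The function $\lambda_Q$ also satisfies (4.6), as follows by substitution using
$$d_2(q^2\theta)d_2(q^2/\theta)=d_1(-q\theta)d_1(-q/\theta).$$
Hence $\lambda-\lambda_Q$ vanishes at all zeros of
$$\mathcal F(z)=\langle z\rangle\langle z^*\rangle\varphi(z)\varphi(z^*)\varphi(z/q^2)\varphi(z^*/q^2).$$

Define
$$\varrho(z)=\frac{\langle z/q^2\rangle\{z/q^{3/2}\}}{\langle z^*\rangle\varphi(z^*)},\qquad\Pi(z)=\frac{\varrho(z)\mathcal F(z)}{\{z/q^{3/2}\}}.$$
One checks that $\Pi(\bar z)=\Pi(z)$ and $(\varrho d_1)(\bar z)=(\varrho d_2)(z)$. The second identity shows that $\lambda_Q$ is regular at $\pm q$, hence at $\pm q^2$. It also gives two expressions for a *linear* operator $\mathcal L$:
$$\begin{aligned}\mathcal LQ(z)&=\varrho(z)\big[\lambda(z)Q(z^*)-d_1(z^*)Q(q^2z^*)\big]-(z\to\bar z)\\&=\varrho(z)\big[\lambda(z)-\lambda_Q(z)\big]Q(z^*)-(z\to\bar z).\end{aligned}\tag{4.8}$$
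By the first expression, the only possible poles in $\mathbb C^*$ are the zeros of $\langle z^*\rangle\varphi(z^*)$ and their reflections. By the second, they cancel, and $\mathcal LQ$ vanishes at the zeros of $\Pi$. It is also odd under $z\to\bar z$. So $\mathcal LQ$ is a Laurent polynomial divisible by $\langle z/q\rangle\Pi$. By linearity this holds for every solution of (4.7).

The $2N$ conditions (4.7) have a non-zero solution of degree at most $2N$. For this solution $\mathcal LQ$ has degree at most $3N+3$, which is the degree of $\langle z/q\rangle\Pi$. Therefore
$$\mathcal LQ=c\,\langle z/q\rangle\,\Pi(z)\tag{4.9}$$
for a constant $c$. At arbitrary parameters, every eigenvalue is a limit of eigenvalues at generic parameters. Normalizing $Q$ and passing to a convergent subsequence extends (4.9), with $Q\ne0$, to all parameters.

Finally, put $H=\{z/q^{3/2}\}(\lambda-\lambda_Q)Q(z)Q(z^*)/\mathcal F$. Then $H(z^*)=-H(z)$, and (4.8), (4.9) give
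$$H(z)+H(-qz)=c\,\langle z/q\rangle Q(z).$$
Since $q$ is not a root of unity, the only rational solution is $H=c\,Q^\sharp$, where
$$\langle z/q\rangle Q(z)=\sum_k\gamma_kz^k,\qquad Q^\sharp(z)=\sum_k\frac{\gamma_kz^k}{1+(-q)^k}.$$
If $\deg Q=m<2N$, the degrees in (4.9) force $c=0$. The leading coefficient of $\lambda=\lambda_Q$ then gives (4.1) with $n=m$ or $n=2N-1-m$. If $\deg Q=2N$, the leading coefficient determines $c$. We arrive at the last result.

**Theorem 3.** *For all $\beta^\pm$ and all non-zero $\tau^\pm,\theta_j$, including the homogeneous chain, every eigenvalue of $\varphi(z/q^2)\varphi(z^*)t(z)$ has the form*
$$\lambda(z)=\lambda_Q(z)+c\,\frac{\mathcal F(z)\,Q^\sharp(z)}{\{z/q^{3/2}\}\,Q(z)\,Q(z^*)},\tag{4.10}$$
*with $Q$ a monic polynomial in $z+\bar z$ of degree at most $2N$. Unless (4.1) holds for some $0\le n<2N$, the degree is exactly $2N$ and*
$$c=(-q)^Nq^{-1/2}(1-q^{2N+1})\big(\{q\tau^-/\tau^+\}-\{q^{2N+1}\}\big).$$

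The BA equations now express the absence of poles in (4.10) at the roots of $Q$. For $n=2N$ in (4.1) the constant $c$ vanishes, and we return to (4.2).

## 5 Conclusion

The Bethe vectors of [5] extend to non-diagonal boundaries obeying one relation. The recursion keeps its form, with creation operators and coefficients that depend on the number of roots. For the $osp(2|1)$ model this proves the conventional eigenvalue formula conjectured in [10], supplies its eigenvectors, and gives a basis for generic parameters when $n\ge2N$. For unconstrained boundaries, the conjectured equation with at least $4N-2$ roots is replaced by a proved one with at most $2N$.

We have not constructed Bethe vectors away from the constraint, nor shown that every solution of (4.10) is an eigenvalue. Completeness for $n<2N$ is not addressed. We have also not worked out the second non-diagonal family of [20, 21], which mixes even and odd states. The proof of Theorem 1 relies on triangularity and commutativity, so it may extend to models of higher rank.

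## References

1. J. Cao, H.-Q. Lin, K.-J. Shi and Y. Wang, Nucl. Phys. B 663 (2003) 487.
2. R. I. Nepomechie, J. Phys. A 37 (2004) 433.
3. V. O. Tarasov, Theor. Math. Phys. 76 (1988) 793.
4. G.-L. Li, K.-J. Shi and R.-H. Yue, Nucl. Phys. B 670 (2003) 401.
5. V. Kurak and A. Lima-Santos, arXiv:nlin/0407006.
6. R. A. Pimenta and A. Lima-Santos, arXiv:1406.5757.
7. A. Doikou, arXiv:hep-th/0612268.
8. L. Frappat, R. I. Nepomechie and E. Ragoucy, arXiv:0707.0653.
9. A. G. Izergin and V. E. Korepin, Commun. Math. Phys. 79 (1981) 303.
10. K. Hao, J. Cao, G.-L. Li, W.-L. Yang, K. Shi and Y. Wang, JHEP 06 (2014) 128, arXiv:1403.7915.
11. P. Lu, J. Cao, W.-L. Yang, I. Marquette and Y.-Z. Zhang, arXiv:2407.21258.
12. E. K. Sklyanin, J. Phys. A 21 (1988) 2375.
13. T. H. Koornwinder, SIAM J. Math. Anal. 24 (1993) 795.
14. J. M. Maillet and J. Sanchez de Santos, arXiv:q-alg/9612012.
15. Y. Qiao, X. Zhang, K. Hao, J. Cao, G.-L. Li, W.-L. Yang and K. Shi, arXiv:1705.08114.
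16. V. E. Korepin, Commun. Math. Phys. 86 (1982) 391.
17. V. Tarasov and A. Varchenko, Int. Math. Res. Notices (1995) 637.
18. N. Kitanine, J.-M. Maillet and G. Niccoli, arXiv:1401.4901.
19. M. Jimbo, Commun. Math. Phys. 102 (1986) 537.
20. J. D. Kim, arXiv:hep-th/9412192.
21. A. Lima-Santos, Nucl. Phys. B 558 (1999) 637.
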